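\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\title{A short proof of Windisch's theorem on the entropy of the range of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Windisch proved that, on a graph of bounded degree, the entropy of the range of simple random walk is linear in the expected size of the range if the graph is uniformly transient, and sublinear if it is uniformly recurrent and of subexponential growth. We give a short self-contained proof from Jensen's inequality, the Markov property and reversibility. In the transient case it gives a constant independent of the degrees. In the recurrent case it needs no growth hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

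Let $G$ be a graph, not necessarily connected, with all degrees between $1$ and $d$. Under $P_o$, let $(X_k)$ be simple random walk started at $o$. Its range is $R_n=\{X_0,\dots,X_n\}$, and the entropy of the range is
\[
H_o(R_n)=-\sum_A P_o[R_n=A]\log P_o[R_n=A].
\]
Put $\tau_x=\inf\{k\ge0:X_k=x\}$, $\tau_x^+=\inf\{k\ge1:X_k=x\}$, and
\[
\alpha=\inf_x P_x[\tau_x^+=\infty],\qquad \delta_m=\sup_x P_x[\tau_x^+>m].
\]
The graph is \emph{uniformly transient} if $\alpha>0$, and \emph{uniformly recurrent} if $\delta_m\to0$.

\begin{theorem}
\leavevmode
\begin{enumerate}
\item[(a)] If $G$ is uniformly transient, then
\[
\liminf_{n\to\infty}\ \inf_o\frac{H_o(R_n)}{E_o|R_n|}\ \ge\ \frac12\log\frac1{1-\alpha}\ >\ 0 .
\]
\item[(b)] If $G$ is uniformly recurrent, then
\[
\lim_{n\to\infty}\ \sup_o\frac{H_o(R_n)}{E_o|R_n|}=0 .
\]
\item[(c)] If $G$ is vertex-transitive, then $H_o(R_n)/E_o|R_n|$ has positive lower limit when $G$ is transient, and tends to $0$ when $G$ is recurrent.
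\end{enumerate}
\end{theorem}

Part (c) is a special case of (a) and (b), because on a vertex-transitive graph the law of $\tau_x^+$ under $P_x$ does not depend on $x$.

\subsection*{Previous results}
Benjamini, Kozma, Yadin and Yehudayoff \cite{BKYY} found the order of $H_o(R_n)$ on lattices. They asked whether it is linear in $n$ on every transient vertex-transitive graph. Windisch \cite[Theorems 1.1--1.3]{W} answered this by proving the theorem above, with a smaller constant in (a) and with an extra hypothesis in (b):
\begin{equation}\label{growth}
\text{for every $\varepsilon>0$,}\quad
\sup_x|\{y:\operatorname{dist}(x,y)=r+1\}|\le e^{\varepsilon r}
\quad\text{for infinitely many $r$.}
\end{equation}

His proof of (a) bounds the entropy below by the size of the boundary of the range, as in \cite{BKYY}. It then finds a vertex of degree at least three near every vertex, and uses monotonicity of capacity and prescribed local paths to create boundary points there. His proof of (b) covers the range by a chain of balls, counts the possible chains, shows that most balls are filled, and counts configurations in the others. Both parts use the bound $E_o|R_n|\ge c\sqrt n$, which comes from a heat kernel estimate. For (c), he verifies \eqref{growth} using the isoperimetric theory of transitive graphs.

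I know of no later proof of the theorem in this generality. For walks on groups, Chen, Xie and Zhao \cite{CXZ} determined when $H_o(R_n)/n\to0$, and Deligiannidis, Gou\"ezel and Kosloff \cite{DGK} studied the boundary of the range. These works rely on the group structure. Part (a) can also be deduced from the theorem that linear cover time is exponentially unlikely \cite{BGM}, whose proof is much longer than the one below.

\subsection*{What is new}
The main contribution is the proof.

\begin{itemize}
\item Part (a) rests on an inequality that I believe is new (Lemma~\ref{tour}). The entropy of the range is at least the expected length, in the Green metric, of the sequence of newly visited vertices. Reversibility bounds this length by telescoping. The argument does not use the boundary of the range or the local geometry of $G$. Its constant is at least $\alpha/2$, whereas the proof in \cite{W} gives $\alpha\,d^{-2/\alpha-O(1)}$.
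\item In part (b), one comparison with site percolation replaces the covering and counting argument, and \eqref{growth} is not needed. Consequently (c) needs no theory of transitive graphs. Neither (a) nor (b) uses a heat kernel estimate.
\end{itemize}

Sections~\ref{s:trans} and~\ref{s:rec} contain the whole proof. The appendix, which is not used in the proof, answers a question from \cite{W} about \eqref{growth}.

Three ideas come from elsewhere. The Green metric is due to Blach\`ere and Brofferio \cite{BB}, and on groups it is known to govern the entropy of the endpoint $X_n$ \cite{BHM}. Counting connected sets by percolation is classical \cite[Chapter 5]{K}. Treating the last few steps of the walk separately, as in Lemma~\ref{bdry}, is also done in \cite{BKYY,W}.

\subsection*{One inequality}
If $\mu$ is a probability measure with finite support $S$, and $q>0$ on $S$, then Jensen's inequality gives
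\begin{equation}\label{jensen}
\sum_{A\in S}\mu(A)\log\frac{\mu(A)}{q(A)}\ \ge\ -\log\sum_{A\in S}q(A).
\end{equation}
This is the only fact about entropy that we use.

\section{The transient case}\label{s:trans}

Let $h(x,y)=P_x[\tau_y<\infty]$. The quantity $-\log h(x,y)$ is the Green distance from $x$ to $y$. Fix $o$ and $n$, write $R=R_n$, and list the vertices of $R$ in order of first visit as $Y_0=o,Y_1,\dots,Y_{|R|-1}$.

\begin{lemma}\label{tour}
$\displaystyle H_o(R)\ \ge\ -E_o\log\prod_{i=1}^{|R|-1}h(Y_{i-1},Y_i)$.
\end{lemma}

\begin{proof}
Extend the list to $Y_0,\dots,Y_n$ by repeating its last entry. This does not change the product, since $h(x,x)=1$. Let $\mu_i$ be the conditional law of $R$ given $Y_0,\dots,Y_i$. Then $\mu_0$ is the law of $R$, and $\mu_n(R)=1$. Hence
\[
H_o(R)=\sum_{i=1}^nE_o\log\frac{\mu_i(R)}{\mu_{i-1}(R)}
\ \ge\ -\sum_{i=1}^nE_o\log\mu_{i-1}\{A:Y_i\in A\}.
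\]
The inequality is \eqref{jensen}, applied conditionally on $Y_0,\dots,Y_i$ with $\mu=\mu_i$ and $q=\mu_{i-1}$: every set in the support of $\mu_i$ contains $Y_i$.

It remains to check that, for every possible value $(y_0,\dots,y_i)$ of $(Y_0,\dots,Y_i)$,
\[
P_o[\,y_i\in R\mid Y_0=y_0,\dots,Y_{i-1}=y_{i-1}]\ \le\ h(y_{i-1},y_i).
\]
This is trivial if $y_i=y_{i-1}$. Otherwise $y_0,\dots,y_i$ are distinct. The conditioning event is then determined by the walk up to time $\tau_{y_{i-1}}$, and on this event $y_i$ has not been visited by that time. The strong Markov property gives the bound.
\end{proof}

\begin{proof}[Proof of (a)]
Let $\gamma(x)=P_x[\tau_x^+=\infty]$ and $c(x)=\deg(x)\gamma(x)$, so that $\alpha\le c(x)\le d$. The expected number of visits to $y$ from $x$ is $h(x,y)/\gamma(y)$. Summing the reversibility identity $\deg(x)P_x[X_k=y]=\deg(y)P_y[X_k=x]$ over $k$ therefore gives
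\[
c(x)h(x,y)=c(y)h(y,x).
\]
For $x\ne y$ we also have $h(x,y)h(y,x)\le1-\alpha$, because a walk that goes from $x$ to $y$ and back has returned to $x$. Thus
\[
h(x,y)^2\le(1-\alpha)\,\frac{c(y)}{c(x)}\qquad(x\ne y).
\]
Along $Y_0,\dots,Y_{|R|-1}$ the ratios telescope, so
\[
\prod_{i=1}^{|R|-1}h(Y_{i-1},Y_i)^2\le(1-\alpha)^{|R|-1}\,\frac d\alpha .
\]
By Lemma~\ref{tour}, for all $o$ and $n$,
\begin{equation}\label{explicit}
H_o(R_n)\ \ge\ \frac{E_o|R_n|-1}{2}\,\log\frac1{1-\alpha}-\frac12\log\frac d\alpha .
\end{equation}
Each time $k\in\{0,\dots,n\}$ is the last visit ever to $X_k$ with probability at least $\alpha$, and distinct such times give distinct vertices. Hence $E_o|R_n|\ge\alpha(n+1)$. Dividing \eqref{explicit} by $E_o|R_n|$ proves (a). It also follows that $H_o(R_n)$ grows at least linearly in $n$, as asked in \cite{BKYY}.
\end{proof}

\section{The recurrent case}\label{s:rec}

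Let $\partial A$ be the set of vertices outside $A$ that have a neighbour in $A$.

\begin{lemma}\label{perc}
For all $o$, $n$ and $0<\varepsilon<1$,
\[
H_o(R_n)\ \le\ E_o|R_n|\,\log\frac1{1-\varepsilon}+E_o|\partial R_n|\,\log\frac1\varepsilon .
\]
\end{lemma}

\begin{proof}
Delete each vertex of $G$ independently with probability $\varepsilon$. A finite connected set $A\ni o$ is a component of what remains with probability $q(A)=(1-\varepsilon)^{|A|}\varepsilon^{|\partial A|}$. At most one component contains $o$, so $\sum_Aq(A)\le1$. Applying \eqref{jensen} to the law of $R_n$ gives $H_o(R_n)\le-E_o\log q(R_n)$.
\end{proof}

In particular, taking $\varepsilon=1/2$ gives $H_o(R_n)\le(d+1)(\log2)E_o|R_n|$, so the order of growth in (a) is exact.

\begin{lemma}\label{bdry}
If $G$ is uniformly recurrent, then $\sup_o E_o|\partial R_n|/E_o|R_n|\to0$.
\end{lemma}

\begin{proof}
Fix integers $m,k\ge1$. If $x$ and $y$ are neighbours, the walk from $y$ first steps to $x$ with probability at least $1/d$. So
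\[
P_x[\tau_y>m]\le d\,P_y[\tau_y^+>m+1]\le d\,\delta_m .
\]
By the strong Markov property at $\tau_x$,
\[
P_o[\tau_x\le n-m,\ y\notin R_n]\le d\,\delta_m\,P_o[x\in R_n].
\]
Sum this over all $x$ and their neighbours $y$. At most $m$ vertices of $R_n$ are first visited after time $n-m$, and they have at most $dm$ neighbours. Therefore
\begin{equation}\label{b1}
E_o|\partial R_n|\ \le\ d^2\delta_m\,E_o|R_n|+dm\,P_o[\partial R_n\ne\emptyset].
\end{equation}

Every vertex lies in a subtree that either has $k$ vertices, or has fewer and spans its component. Walking around this subtree takes fewer than $2k$ steps. So in each block of $2k$ steps, whatever the past, the walk has probability at least $d^{-2k}$ of visiting $k$ distinct vertices or its whole component. By Markov's inequality for the event $\{|R_n|\ge k\}$,
\begin{equation}\label{b2}
P_o[\partial R_n\ne\emptyset]\ \le\ \frac{E_o|R_n|}{k}+(1-d^{-2k})^{\lfloor n/(2k)\rfloor}.
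\end{equation}
Since $E_o|R_n|\ge1$, \eqref{b1} and \eqref{b2} give
\[
\limsup_{n\to\infty}\ \sup_o\frac{E_o|\partial R_n|}{E_o|R_n|}\ \le\ d^2\delta_m+\frac{dm}k .
\]
Let $k\to\infty$, and then $m\to\infty$.
\end{proof}

\begin{proof}[Proof of (b)]
By Lemmas~\ref{perc} and~\ref{bdry}, $\limsup_n\sup_oH_o(R_n)/E_o|R_n|\le-\log(1-\varepsilon)$ for every $\varepsilon\in(0,1)$. Let $\varepsilon\to0$.
\end{proof}

This completes the proof of the theorem.

\appendix
\section{The growth hypothesis is automatic}

Windisch \cite[Remark 5.4]{W} asked whether \eqref{growth} is needed in (b), and whether any uniformly recurrent graph violates it. Section~\ref{s:rec} answers the first question. For bounded degrees the answer to the second is also no. Thus dropping \eqref{growth} simplifies the theorem but does not enlarge the class of graphs it covers.

We use Thomson's principle in the following form \cite[Chapter 2]{LP}. If a finite connected graph carries a unit flow $\theta$ from $v$ to a set $Z\not\ni v$, then
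\[
\deg(v)\,P_v[\text{hit $Z$ before returning to $v$}]\ \ge\ \Bigl(\sum_{\text{edges }f}\theta(f)^2\Bigr)^{-1}.
\]
The choice of $v$ below is a pigeonhole device of the kind used for Furstenberg's microsets \cite{F}.

\begin{proposition}
A uniformly recurrent graph of bounded degree satisfies \eqref{growth}.
\end{proposition}

\begin{proof}
Suppose \eqref{growth} fails. Then there is $\lambda>1$ such that, for arbitrarily large $r$, some sphere $S=\{y:\operatorname{dist}(x,y)=r\}$ has $|S|\ge\lambda^{2r}$. Take a breadth-first spanning tree of the ball of radius $r$ about $x$, rooted at $x$. Let $|u|$ be the depth of $u$, and let $w(u)$ be the number of vertices of $S$ in the subtree rooted at $u$. Choose $v$ to maximize $w(v)\lambda^{|v|}$, and put $\ell=r-|v|$. Then
\[
d^{\ell}\lambda^r\ge w(v)\lambda^{|v|}\ge w(x)\ge\lambda^{2r},
\]
so $\ell\ge1$, and $\ell\to\infty$ as $r\to\infty$.

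For each proper descendant $u$ of $v$, send $w(u)/w(v)$ along the tree edge into $u$. This is a unit flow from $v$ to the sphere $Z$ of radius $\ell$ about $v$. At $j$ levels below $v$ its values sum to $1$, and each is at most $\lambda^{-j}$ by the choice of $v$. The sum of their squares over all levels is therefore at most $\sum_{j\ge1}\lambda^{-j}=1/(\lambda-1)$. Thomson's principle in the ball of radius $\ell$ about $v$ gives
\[
\delta_\ell\ \ge\ P_v[\text{hit $Z$ before returning to $v$}]\ \ge\ \frac{\lambda-1}{d}.
\]
This contradicts $\delta_\ell\to0$.
\end{proof}

\end{document}
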